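# Counting gray solitons exactly in far from equilibrium states of the one-dimensional nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We introduce a conserved indicator that identifies the gray solitons of the defocusing nonlinear Schrödinger equation on a ring from ratios of spacings between Lax eigenvalues. We prove that it returns the exact number of solitons, under explicit conditions that involve neither their number nor their density, and we bound the errors on their velocities and on the speed of sound. For a bounded amount of radiation, its resolution for shallow solitons is optimal up to a constant factor. We also show that the degeneracy indicator currently in use reports of order $\sqrt L$ spurious solitons for a generic localized state on a ring of length $L$, and that no choice of its threshold removes them without losing shallow solitons.

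## 1 Introduction

Gray solitons are density dips that cross each other without losing their shape. They are observed in optical fibers and in elongated Bose gases, both described by the defocusing nonlinear Schrödinger equation

$$i\partial_t\psi=-\tfrac12\partial_z^2\psi+g|\psi|^2\psi,\qquad g>0. \tag{1}$$

On the infinite line, solitons are the discrete eigenvalues lying in the gap between the two continuous branches of the Lax spectrum [1,2]. Their distribution is the input of the hydrodynamic theory of soliton gases [3]. Simulations, however, are usually performed on a ring of length $L$. There every eigenvalue is discrete, and the radiation never leaves the solitons.

The usual criteria on a ring identify solitons with narrow Floquet bands. This idea goes back to work on the Korteweg–de Vries equation [4], and Deng et al. [5] applied a threshold on relative band widths to Eq. (1). Saha and Dubessy [6] proposed a method for arbitrary states, which tests whether an eigenvalue becomes degenerate when the ring is doubled. With two empirically calibrated thresholds, it undercounts dilute gases by 2 to 5%. It gives $8\pm1$ and $10\pm7$ for two profiles that contain 7 solitons and 1 soliton. It has recently been recalibrated to study soliton turbulence [7]. To our knowledge, none of these criteria has been proved to give the right number.

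In this work we construct an indicator for which this can be proved. The difficulty is that slow radiation also produces narrow bands, because it is almost totally reflected by a generic localized excitation. We therefore discard band widths. We use instead the accumulation of eigenvalues at the inner edge of each branch.

Section 2 defines the indicator. Section 3 states its guarantees and compares it with the method of Ref. [6]. Section 4 discusses optimality and limitations, and Section 5 concludes. The proofs are in three appendices. All results are analytical.

## 2 Definition of the indicator

The Lax operator of Eq. (1) is

$$\mathcal L=\frac i2\begin{pmatrix}\partial_z&-\sqrt g\,\psi\\ \sqrt g\,\psi^*&-\partial_z\end{pmatrix}.$$

We take $\psi$ to be $L$-periodic and piecewise continuous. Let $\Delta$ be half the trace of the monodromy matrix of $\mathcal Lf=\zeta f$. It is an entire function of $\zeta$, conserved by Eq. (1). Each band $|\Delta|\le1$ joins a periodic eigenvalue ($\Delta=1$) to an antiperiodic one ($\Delta=-1$) and contains one simple zero of $\Delta$ [8].

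The doubled ring has both kinds of eigenvalues. The indicator of Ref. [6], evaluated at a periodic eigenvalue $\zeta$, is therefore

$$S_{\rm deg}(\zeta)=\frac{\operatorname{card}\{\text{antiperiodic eigenvalues within }\epsilon\text{ of }\zeta\}}{\operatorname{card}\{\text{periodic eigenvalues within }\epsilon\text{ of }\zeta\}}. \tag{2}$$

We write $N_{\rm deg}$ for the number of eigenvalues with $S_{\rm deg}=1$.

We use the zeros $\dots<\zeta_n<\zeta_{n+1}<\dots$ of $\Delta$, which we call *levels*. They are the eigenvalues of $\mathcal L$ with the boundary condition $f(z+L)=if(z)$. The same twist is used in nuclear physics to reduce finite-volume shifts of bound states [9].

**Definition.** Fix an integer $m\ge2$. The level $\zeta_n$ passes the *upward test* if, for some integer $p\ge1$,

$$\zeta_{n+(m+1)p}-\zeta_{n+p}<\zeta_{n+p}-\zeta_n. \tag{3}$$

It passes the *downward test* if $\zeta_{n-p}-\zeta_{n-(m+1)p}<\zeta_n-\zeta_{n-p}$ for some $p\geq1$. Let $n_+$ be the supremum of the indices passing the upward test, and $n_-$ the infimum of those passing the downward test. We set

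$$S(\zeta_n)=1\quad\text{if }n_-\le n\le n_+,\qquad S(\zeta_n)=0\quad\text{otherwise},$$

and $N_{\rm sol}=\sum_nS(\zeta_n)$.

Equation (3) asks whether the density of levels increases by a factor larger than $m$. It contains no scale, and its outcome is independent of time. Following Ref. [6], we estimate the speed of sound and the background flow from the first rejected levels:

$$c_{\rm eff}=\zeta_{n_++1}-\zeta_{n_--1},\qquad k_{\rm eff}=-2(\zeta_{n_++1}+\zeta_{n_--1}).$$

To judge a count we need a reference. We obtain it by cutting the ring open and attaching an infinite uniform background. Suppose that at some time, after a translation and a constant phase rotation, $\sqrt g\,\psi=ce^{ik_0z}$ on an arc $-D<z<0$, with $c>0$ and $D<L$. We allow $D=0$, so every state is covered. With $\ell=L-D$, define

$$Q=c\ \ (z<0),\qquad Q=\sqrt g\,e^{-ik_0z}\psi\ \ (0<z<\ell),\qquad Q=ce^{-ik_0L}\ \ (z>\ell).$$

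In the variable $\lambda=2\zeta+k_0/2$, which leaves the tests unchanged, the eigenvalue equation is gauge equivalent to

$$\partial_zf=\begin{pmatrix}-i\lambda&Q\\Q^*&i\lambda\end{pmatrix}f. \tag{4}$$

Let $k=\sqrt{\lambda^2-c^2}$, with $\operatorname{Im}k>0$ in the upper half-plane. It is real on the *branches* $\pm\lambda>c$, and $k=i\kappa$ in the *gap* $-c<\lambda<c$. Let $A$ be the matrix in Eq. (4) for $Q=c$, and put $E(z)=e^{zA}=\cos kz+A\sin(kz)/k$. Let $T_J$ be the transfer matrix of Eq. (4) across an interval $J$, and put

$$T=e^{ik_0L\sigma_3/2}\,T_{[0,\ell]},\qquad u=\tfrac12\operatorname{tr}T,\qquad v=\tfrac12\operatorname{tr}(AT).$$

The monodromy matrix is conjugate to $TE(D)$. Hence $\Delta$ and the inverse transmission coefficient $a$ of $Q$ are

$$\Delta=u\cos kD+v\,\frac{\sin kD}{k},\qquad a=e^{ik\ell}\Big(u+\frac{iv}{k}\Big). \tag{5}$$

We use the following standard facts [1,2]. The function $a$ has no zero for $\operatorname{Im}\lambda>0$. On the branches $|a|\ge1$, and $a$ has limits at $\pm\infty$. In the gap it has finitely many zeros $\nu_1,\dots,\nu_M$, all simple. These are the solitons, with velocities $k_0-\nu_j$ and inverse widths $\kappa_j=\sqrt{c^2-\nu_j^2}$. We order them so that $\kappa_1\le\dots\le\kappa_M$.

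On the branches, Eq. (5) takes the form familiar from band theory and finite-volume scattering [10]:

$$\Delta=|a|\cos\Phi,\qquad \Phi=kL-\arg a=kL+\sum_j\delta_j+\delta_{\rm rad}, \tag{6}$$

$$\delta_j=-\arg b_j,\qquad b_j=\frac{\lambda+k-\nu_j-i\kappa_j}{\lambda+k-\nu_j+i\kappa_j}.$$

This defines the radiative phase $\delta_{\rm rad}$, which is constant for a pure multi-soliton profile. We measure the radiation by the finite number

$$B=\frac1\pi\max_{\text{two branches}}\big(\sup\delta_{\rm rad}-\inf\delta_{\rm rad}\big).$$

## 3 Benchmark of the indicator

### 3.1 Arbitrary states and dense gases

Our main result holds at finite $L$, and at all times since the levels are conserved.

**Theorem 1.**

*(a) No false detection. Suppose that $m\ge5+9B$, or that $m\ge1+2B$ and $\sum_j\kappa_j^{-1}\le4L/9$. Then all levels with $S=1$ satisfy $|\lambda|\le c$, and $N_{\rm sol}\le M$.*

*(b) Detection. If $\kappa_jD\ge(mj+3)\pi$ for some $j$, then $N_{\rm sol}\ge M-j+1$.*

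*(c) Detection without a uniform arc. If, for some $j$,*

$$\kappa_j\Big(L-\sum_{i\ge j}\frac2{\kappa_i}\Big)>\pi\big[(m+1)(j+1)+B\big],$$

*then $N_{\rm sol}\ge M-j-1$, even for $D=0$.*

*(d) Exact count. If a hypothesis of (a) holds and $\kappa_1D\ge(m+3)\pi$, then $N_{\rm sol}=M$. The detected levels can be paired with the solitons so that*

$$|\lambda-\nu_j|\le\frac{5\kappa_1^2}{c}\,e^{-\kappa_1D}.$$

*Moreover $|c_{\rm eff}-c|$ and $|k_{\rm eff}-k_0|$ are at most $2\pi^2/(cD^2)$.*

The count is thus exact for every $m$ between $5+9B$ and $\kappa_1D/\pi-3$. The solitons may overlap, and the uniform arc need not grow with $L$. The next result shows that $B$ does not grow with the number of solitons either.

**Proposition 2.** *Divide $[0,\ell]$ into $P$ intervals. Call an interval pure if $Q$ coincides on it with an exact multi-soliton profile of the line with background amplitude $c$. Let $K$ be the union of the other intervals. Then*

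$$B\le4(P+1)+\frac4\pi\int_K(|Q|+c)\,dz.$$

In particular $B\le8$ for a window of any length cut from any multi-soliton profile, however dense. Both results are proved in Appendix A.

### 3.2 Dilute gas of solitons with radiation

The constants above cover the worst case. For the states used as benchmarks in Ref. [6], the smallest value $m=2$ suffices on a large ring.

Let $Q_0$ be any piecewise continuous profile that tends exponentially to constants of modulus $c$ at $\pm\infty$. It may carry any amount of radiation. Consider

$$\sqrt g\,\psi=e^{ik_0z}Q_0(z-z_0)\prod_{j=1}^{I}\Big(\cos\phi_j\tanh[c\cos\phi_j\,(z-z_j)]+i\sin\phi_j\Big) \tag{7}$$

on $[0,L]$, where $k_0$ compensates the total phase jump. The profile $Q_0$, the integer $I\ge0$ and the angles $|\phi_j|<\pi/2$ are fixed. The centers are at distance at least $\vartheta L$ from each other and from the endpoints, for a fixed $\vartheta>0$. The state contains $M_\infty$ solitons, namely those of $Q_0$ and the $I$ imprinted ones.

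**Theorem 3.** *For each $m\ge2$ and all sufficiently large $L$, the state (7) has $N_{\rm sol}=M_\infty$. The detected levels converge to the soliton eigenvalues, with multiplicity. The errors on $c_{\rm eff}$ and $k_{\rm eff}$ are $O(L^{-2})$.*

The degeneracy indicator behaves differently. Ref. [6] uses thresholds $\epsilon=s\epsilon_0$, where $\epsilon_0=\pi^2/(4cL^2)$ and $s=0.05$, $1$ or $2.86$. Let $a_0$ be the inverse transmission coefficient of $Q_0$, and put $V_\pm=\lim_{\lambda\to\pm c}|ka_0|$. We call $Q_0$ *generic* if both limits are nonzero, that is, if neither edge carries a half-bound state.

**Theorem 4.** *Let $I=0$, let $Q_0$ be generic, and let $0<s<3$. As $L\to\infty$,*

$$N_{\rm deg}=M_\infty+\sum_\pm\Big\lfloor\tfrac12\sqrt{sV_\pm L}+O(L^{-1/2})\Big\rfloor. \tag{8}$$

The error therefore diverges with the size of the ring. This happens even for $s=0.05$, which was intended to give a lower bound. Theorems 3 and 4 are proved in Appendix B.

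### 3.3 Comparison to an exactly solvable profile

Take $Q_0=c\tanh(\alpha cz)$. It contains $2N_0+1$ solitons, where $N_0$ is the largest integer below $1/\alpha$. Equation (4) reduces to the Pöschl–Teller problem [11], which gives

$$|a_0|^2=1+\frac{\sin^2(\pi/\alpha)}{\sinh^2(\pi k/\alpha c)},\qquad V_\pm=\frac{\alpha c}{\pi}\,|\sin(\pi/\alpha)|.$$

We evaluate Eq. (8) without its error term at the value $cL=\sqrt{2\times10^4}$ used in Ref. [6].

| $\alpha$ | True number | $\frac12\sqrt{sV_\pm L}$ for $s=0.05,\ 2.86$ | Eq. (8) | Reported in [6] |
|---|---|---|---|---|
| 2 | 1 | 1.06, 8.02 | 3 and 17 | $10\pm7$ |
| 0.26 | 7 | 0.26, 1.97 | 7 and 9 | $8\pm1$ |

Both reported intervals are reproduced with no adjustable parameter, although some entries are close enough to integers for corrections to matter. Theorem 3 gives $N_{\rm sol}=1$ and $7$ on a large ring.

The published size is already large enough if one neglects the tails at $|z|>60/c$, whose relative size is below $10^{-13}$. This approximation is used only in the present check. The Gamma-function formula for $a_0$ [11] gives, for $\delta=-\arg a_0$,

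$$\alpha c\,\frac{d\delta}{dk}=\rho(\tfrac1\alpha)+\sum_{n\ge0}\big[\rho(n+1+\tfrac1\alpha)+\rho(n-\tfrac1\alpha)-\rho(n+1)-\rho(n)\big],$$

where $\rho(y)=y/[y^2+(k/\alpha c)^2]$. The bounds $|\rho|\le1/|y|$ and $|\rho'|\le1/y^2$ give $|d\delta/dk|<30/c$ for both profiles, so $111<c\,d\Phi/dk<172$. Level spacings in $k$ then vary by less than a factor 2, and no level above $c$ passes the upward test with $m=2$. The first three of them have $k<0.09c$, while Lemma 6 below, with $D=20/c$, places the gap levels at $\kappa>0.18c$. The last gap level therefore passes. The lower branch is symmetric, so the counts are 1 and 7.

## 4 Discussion

One might try to repair the degeneracy indicator by letting its threshold depend differently on $L$. This cannot match the present method. If $\epsilon L^2$ does not tend to zero, the proof of Theorem 4 gives at least of order $\sqrt L$ radiative eigenvalues with $S_{\rm deg}\ne0$, along a sequence of sizes. If $\epsilon L^2\to0$, Appendix C exhibits states whose two solitons are both missed. A single fixed value of $m$ counts both families exactly for large $L$.

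The condition on $\kappa_1D$ in Theorem 1(d) is optimal up to its constant. Appendix C shows that any counting rule that never overcounts states with $B<2$ must miss some solitons with $\kappa D>\pi/2$. This holds even if the rule uses the whole wavefunction.

The indicator is also cheaper. On a grid of $N_z$ points, the levels follow from the Hermitian matrix of Ref. [6] after shifting all wave vectors by $\pi/2L$. One diagonalization of size $2N_z$ replaces two of sizes $2N_z$ and $4N_z$, which divides the leading operation count by nine. The tests should be restricted to well-resolved levels. This restriction cannot create false detections, and the lower bounds use at most $m(j+1)+1$ levels of each branch.

We have not analyzed discretization errors or optimized the constants. In particular, we do not claim to detect shallower solitons than a calibrated threshold does at $cL\approx141$. When the radiation is extensive, as in a thermal state, $B$ may grow with $L$, and Theorem 1(a) then gives no guarantee at fixed $m$. Whether a growing $m$ yields a thermal equation of state for $c_{\rm eff}$ remains open.

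## 5 Conclusion

Ratios of level spacings in a single twisted Lax spectrum determine the number of gray solitons on a ring exactly, under explicit conditions that are uniform in the soliton density. They also give the velocities and the speed of sound with controlled errors. The same analysis accounts quantitatively for the spurious solitons of the degeneracy method.

## A Methods

Replacing $Q$ by $Q^*$ changes $\lambda$ into $-\lambda$, so we treat only the upper branch and the upward test.

### A.1 Transfer matrices

For $\operatorname{Im}\lambda\ge0$, Eq. (4) gives $\partial_z(|f_1|^2-|f_2|^2)=2\operatorname{Im}\lambda\,|f|^2\ge0$. Applying this to initial vectors $(1,\mu)$ with $|\mu|\le1$ shows that both off-diagonal entries of $T_J$ are smaller in modulus than $(T_J)_{11}$. Define $\Theta_J=-\arg(T_J)_{11}$ by continuity along $J$. For adjacent intervals,

$$(T_{J'}T_J)_{11}=(T_{J'})_{11}(T_J)_{11}(1+w),\qquad|w|<1. \tag{9}$$

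The logarithmic derivative of $(T_J)_{11}$ with respect to the right endpoint is $-i\lambda+Q(T_J)_{21}/(T_J)_{11}$. Therefore

$$|\Theta_{J\cup J'}-\Theta_J-\Theta_{J'}|<\frac\pi2,\qquad\big|\Theta_J-|J|\operatorname{Re}\lambda\big|\le\int_J|Q|\,dz. \tag{10}$$

For real $\lambda$, Duhamel's formula gives $\partial_\lambda\Theta_J=\int_J\operatorname{Re}\frac{1-w}{1+w}\,dz>0$, where $w$ corresponds to splitting $J$ at $z$.

**Lemma 5.** *If $D>0$, then for every integer $r\ge1$ at least $r$ levels satisfy $0<k<(r+1)\pi/D$.*

*Proof.* On the real axis $\Delta=\operatorname{Re}(TE(D))_{11}$, so levels occur when $-\arg(TE(D))_{11}\in\pi/2+\pi\mathbb Z$. Let $k$ increase from $0$ to $(r+1)\pi/D$. The phase $-\arg T_{11}$ increases. The phase $-\arg E(D)_{11}$ goes from $\arctan cD<\pi/2$ to $(r+1)\pi$. The correction from Eq. (9) is initially below $\pi/2$ in modulus, and it vanishes at the end because $E(D)=\pm1$. The total increase exceeds $r\pi$. ∎

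### A.2 Motion of the levels

We now keep $T$ fixed and vary $D$ in Eq. (5), which amounts to lengthening the uniform arc.

**Lemma 6.**

*(i) At every level on the upper branch, $\partial_\lambda\Phi>0$.*

*(ii) As $D\to\infty$, each level in $[-c,c]$ converges to some $\nu_j$, and each $\nu_j$ is the limit of exactly one level. In particular $[-c,c]$ contains at most $M$ levels.*

*(iii) For $D>0$, a level in the gap satisfies*

$$\Big|\frac{d\lambda}{dD}\Big|\le\frac{\kappa^3}{c(\sinh\kappa D-\kappa D)}\le\frac6{cD^3}. \tag{11}$$

*If $\kappa_j^2>6/D^2$, the level converging to $\nu_j$ is in the gap and has $\kappa^2\ge\kappa_j^2-6/D^2$.*

*Proof.* For real $y$, write

$$X(y,\beta)=\begin{pmatrix}iy&\beta\\\beta^*&-iy\end{pmatrix}.$$

Then $X^2=|\beta|^2-y^2$, $A=X(-\lambda,c)$ and $\frac12\operatorname{tr}(AX)=\lambda y+c\operatorname{Re}\beta$.

At a level, the monodromy matrix based at $z$ is a traceless element of $SU(1,1)$. It equals $X(y(z),\beta(z))$ with $y^2=1+|\beta|^2$, so $y$ has a constant sign around the ring. Duhamel's formula gives

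$$\partial_\lambda\Delta=\oint y\,dz,\qquad\partial_D\Delta=\lambda y+c\operatorname{Re}\beta,$$

where the second expression is evaluated on the uniform arc. For $|\lambda|\ge c$ we have $|\lambda y|>c|\beta|$, so $d\lambda/dD=-\partial_D\Delta/\partial_\lambda\Delta$ has the sign of $-\lambda$. Differentiating $\Phi=\text{const}$ along a level gives $\partial_\lambda\Phi\,d\lambda/dD+k=0$. This proves (i).

In the gap, write $X=\tau A/\kappa+Y$ on the uniform arc, with $Y=X(\eta,\gamma)$ and $\operatorname{tr}(AY)=0$. Then $\partial_D\Delta=\tau\kappa$, and $Y$ anticommutes with $A$. From $X^2=-1$ and $\operatorname{Re}\gamma=-\lambda\eta/c$ we obtain

$$1+\tau^2=\eta^2-|\gamma|^2\le\kappa^2\eta^2/c^2.$$

Moving the base point conjugates by $E(z)$. This leaves $\tau$ unchanged and gives $Y(z)=E(2z)Y(0)$. Extend this formula to all real $z$. Then $\eta''=4\kappa^2\eta$ and $|\eta|\ge c\sqrt{1+\tau^2}/\kappa$ everywhere. Hence $\eta=\eta_0\cosh2\kappa(z-z_*)$ with $|\eta_0|\ge c|\tau|/\kappa$. Since $y=\eta-\tau\lambda/\kappa$ has constant sign,

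$$|\partial_\lambda\Delta|\ge\frac{c|\tau|}\kappa\int_{-D}^0[\cosh2\kappa(z-z_*)-1]\,dz\ge\frac{c|\tau|}{\kappa^2}(\sinh\kappa D-\kappa D).$$

This proves Eq. (11).

Levels at $\pm c$ move inward. A level in $[-c,c]$ therefore stays in the gap as $D$ grows, and by Eq. (11) it converges. If $u$ vanishes at the level, so does $v$, and the level is stationary. Otherwise Eq. (5) gives

$$\kappa\le|v/u|=\kappa\coth\kappa D\le\kappa+1/D.$$

If the limit were $\pm c$, the meromorphic function $v/u$ would vanish there. It would then be $O(\kappa^2)$, a contradiction. So the limit lies inside the gap.

In a complex neighborhood of the gap, $2e^{-\kappa D}\Delta\to u+v/\kappa$ locally uniformly. The zeros of the limit are the simple zeros $\nu_j$, so Hurwitz's theorem gives (ii). Finally, Eq. (11) implies $|d\kappa^2/dD|\le12/D^3$. Integrating back from infinity completes (iii). ∎

### A.3 Proof of Theorem 1

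**(a)** Suppose a level $x_0=\lambda_n>c$ passes the upward test. Put $x_1=\lambda_{n+p}$, $x_2=\lambda_{n+(m+1)p}$ and $h=x_1-x_0$, so that $x_2-x_1<h$. By Lemma 6(i), $\Phi$ increases by exactly $\pi$ between consecutive levels, and

$$\Phi(x_0)\le\Phi\le\Phi(x_1)=\Phi(x_0)+p\pi\quad\text{on }[x_0,x_1]. \tag{12}$$

Let $\Phi_0=\Phi-\delta_{\rm rad}$. Then

$$\Phi_0(x_2)-\Phi_0(x_1)\ge(mp-B)\pi. \tag{13}$$

Direct differentiation gives

$$\Phi_0'=\frac Gk,\qquad G(\lambda)=L\lambda-\sum_j\frac{\kappa_j}{\lambda-\nu_j}, \tag{14}$$

and $G$ is increasing and concave for $\lambda\ge c$.

First assume $\sum_j\kappa_j^{-1}\le4L/9$. With $t_j=1/(\lambda-\nu_j)$, maximizing each quadratic gives

$$k^3\Phi_0''=-Lc^2+\sum_j\kappa_j(2+3\nu_jt_j-\kappa_j^2t_j^2)\le-Lc^2+\sum_j\frac{9c^2}{4\kappa_j}\le0.$$

So $\Phi_0$ is concave, and it is increasing because $\Phi_0'\to L$. The left side of Eq. (13) is then less than $\Phi_0(x_1)-\Phi_0(x_0)\le(p+B)\pi$. Thus $(m-1)p<2B$, which is impossible if $m\ge1+2B$.

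In general, let $I_\pm$ be the integrals over $[x_0,x_1]$ of the positive and negative parts $G_\pm$ of $G$. Since $G$ changes sign at most once, Eq. (12) gives

$$\frac{I_+}{k(x_1)}\le\int_{x_0}^{x_1}\frac{G_+}k\,d\lambda\le(p+B)\pi,\qquad\frac{I_-}{k(x_1)}\le\int_{x_0}^{x_1}\frac{G_-}k\,d\lambda\le B\pi.$$

Let $I_1,I_2$ be the integrals of $G$ over the left and right halves of $[x_0,x_1]$. The affine function with the same two integrals meets $G$ inside each half. By concavity it lies above $G$ beyond $x_1$. For $t\ge0$ this reads

$$hG(x_1+th)\le(3+4t)I_2-(1+4t)I_1\le(3+4t)I_++(1+4t)I_-.$$

Integrating, and using $x_2<x_1+h$, we find

$$\Phi_0(x_2)-\Phi_0(x_1)<\frac{5I_++3I_-}{k(x_1)}\le(5p+8B)\pi.$$

With Eq. (13) this gives $(m-5)p<9B$, which is impossible if $m\ge5+9B$.

In both cases all detected levels lie in $[-c,c]$, and Lemma 6(ii) gives $N_{\rm sol}\le M$.

**A detection criterion.** Let $0\le\Lambda<c$. Suppose that $(\Lambda,c]$ contains at most $p_0-1$ levels, and that the first $mp_0+1$ levels above $c$ have $k<\kappa(\Lambda)$. Let $\lambda_n$ be the last level not exceeding $\Lambda$, and $\lambda_{n+p}$ the first above $c$. Then $p\le p_0$, and

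$$\lambda_{n+p}-\lambda_n>c-\Lambda\ge\frac{\kappa(\Lambda)^2}{2c}>\lambda_{n+(m+1)p}-c>\lambda_{n+(m+1)p}-\lambda_{n+p}.$$

So $\lambda_n$ passes the upward test. If the mirror conditions also hold, every level in $[-\Lambda,\Lambda]$ is detected.

**(b)** Choose $\kappa(\Lambda)^2=\kappa_j^2-6/D^2$, which exceeds $[(mj+2)\pi/D]^2$. By Lemma 6, at least $M-j+1$ levels lie in $[-\Lambda,\Lambda]$, and at most $j-1$ others lie in $[-c,c]$. Lemma 5 verifies the criterion with $p_0=j$.

**(c)** Choose $\kappa(\Lambda)$ slightly below $\kappa_j$, with $\pm\Lambda$ neither levels nor zeros of $a$. At $\lambda=\pm\Lambda$, the equation $u+v\tanh(\kappa D)/\kappa=0$ has at most one solution $D$. So at most one level crosses each of these two points as $D\to\infty$. By Lemma 6(ii), at least $M-j-1$ levels lie in $[-\Lambda,\Lambda]$, and at most $j$ lie in $(\Lambda,c]$.

Each $\delta_i$ varies by less than $\pi$ on the branch, and $|d\delta_i/dk|=\kappa_i/[\lambda(\lambda-\nu_i)]\le2/\kappa_i$. Between $k=0$ and $k=\kappa(\Lambda)$, the phase $\Phi$ therefore gains at least

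$$\kappa(\Lambda)\Big(L-\sum_{i\ge j}\frac2{\kappa_i}\Big)-(j-1+B)\pi>[m(j+1)+2]\pi.$$

The criterion holds with $p_0=j+1$.

**(d)** Parts (a) and (b) give $N_{\rm sol}=M$. Put $\tilde\kappa^2=\kappa_1^2-6/D^2$. All $M$ levels keep $\kappa\ge\tilde\kappa$ as the arc grows, and the first bound in Eq. (11) decreases with $\kappa$. Hence

$$|\lambda-\nu_j|\le\frac{\tilde\kappa^2}c\int_{\tilde\kappa D}^\infty\frac{dx}{\sinh x-x}\le\frac{3\tilde\kappa^2}ce^{-\tilde\kappa D}\le\frac{5\kappa_1^2}ce^{-\kappa_1D}.$$

Here we used $\kappa_1D\ge5\pi$ and $\tilde\kappa D\ge\kappa_1D-6/(5\pi)$. By Lemma 5, the first level on each branch is within $2\pi^2/(cD^2)$ of its edge. This gives the bounds on $c_{\rm eff}$ and $k_{\rm eff}$. ∎

### A.4 Proof of Proposition 2

We use Schwarz reflection across the continuous spectrum, a standard device for reflectionless operators. Let $\mathcal H$ be the space of bounded harmonic functions on $\mathbb C\setminus[-c,c]$ that are even under complex conjugation. Distances to $\mathcal H$ are taken in the supremum norm on the upper half-plane.

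Put $\theta_J=\Theta_J-|J|\operatorname{Re}k$. Since $|k-\lambda|\le c$, Eq. (10) gives $|\theta_J|\le\int_J(|Q|+c)\,dz$ for every interval.

For a pure interval $J=[z_1,z_2]$, let $\varphi$ and $\chi$ be the Jost solutions of the multi-soliton profile that decay at $-\infty$ and $+\infty$. They satisfy $|\varphi_2|<|\varphi_1|$ and $|\chi_1|<|\chi_2|$. Each of the ratios

$$r_1=\varphi_1(z_2)/\varphi_1(z_1),\qquad r_2=\chi_2(z_1)/\chi_2(z_2)$$

therefore equals $(T_J)_{11}$ times a factor with positive real part. On the branches, the absence of reflection means that $\chi\propto(\varphi_2^*,\varphi_1^*)$, so $|r_1r_2|=1$. By Schwarz reflection, $-\frac12\arg(r_1r_2e^{2ik|J|})$ belongs to $\mathcal H$. Thus $\theta_J$ is within $\pi/2$ of $\mathcal H$.

Next, $a=e^{ik\ell}\operatorname{tr}(\Pi T)$, where

$$\Pi=\frac12\Big(1+\frac{iA}k\Big)=\frac{(1,\mu)^{\mathsf T}(1,\mu)}{1+\mu^2},\qquad\mu=\frac{i(\lambda-k)}c,\quad|\mu|<1.$$

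With $f=T(1,\mu)^{\mathsf T}$, this becomes

$$a=e^{ik\ell}\,T_{11}\,\frac{(1+\mu T_{12}/T_{11})(1+\mu f_2/f_1)}{1+\mu^2}.$$

Up to a constant, $-\arg a$ is therefore within $3\pi/2$ of $\theta_{[0,\ell]}$. Each of the $P-1$ junctions costs $\pi/2$ by Eq. (10). Each $\delta_j$ belongs to $\mathcal H$, since it is bounded and $|b_j|=1$ on the branches. Hence there is $H\in\mathcal H$ with

$$|\delta_{\rm rad}-H|\le d:=(P+1)\pi+\int_K(|Q|+c)\,dz.$$

In the gap, $a$ is real and each $b_j$ has constant argument modulo $\pi$. Their zeros cancel in $a/\prod_jb_j$, so $\delta_{\rm rad}$ equals a constant $\delta_*$ there. The maximum principle for bounded harmonic functions gives $|H-\delta_*|\le d$ everywhere. Thus $|\delta_{\rm rad}-\delta_*|\le2d$ and $B\le4d/\pi$. ∎

## B The Lax spectrum of a large ring

### B.1 Asymptotic form of the discriminant

We write $O(L^{-\infty})$ for quantities smaller than every power of $1/L$. In Eq. (7), replace each factor by its limits at distance greater than $R=\sqrt L$ from its center. The self-adjoint operator $\mathcal L$ changes by $O(L^{-\infty})$ in norm, so its eigenvalues move by at most that amount. This affects none of the comparisons below, and we work with the modified state.

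Let $T_j$ be the matrix $T$ of the $j$-th modified profile on $[-R,R]$, and put $W_j^R=E(-R)T_jE(-R)$. Up to an irrelevant sign, the monodromy matrix is an ordered product of the $W_j^R$, separated by matrices $E(d)$. The lengths $d\ge\vartheta L$ add up to $L$.

On the branches and on small complex discs around $\pm c$, we have $\|E(z)\|\le C(1+|z|)e^{|z\operatorname{Im}k|}$. Also

$$\partial_RW_j^R=Z_+W_j^R+W_j^RZ_-,$$

where $\|Z_\pm\|$ is at most $\|E(R)\|^2$ times the tail of the profile at $\pm R$. For small enough discs this is exponentially small in $R$. Hence $W_j^R=W_j+O(L^{-\infty})$ uniformly, with $W_j$ bounded, and analytic in the discs.

The entries of $W_j$ in an eigenbasis of $A$ are the scattering coefficients of the $j$-th profile. In particular $a_j=\operatorname{tr}(\Pi W_j)$. For $j\ge1$ the profile is reflectionless, so $W_j$ commutes with $A$. Put $W=W_0\cdots W_I$, $U=\frac12\operatorname{tr}W$ and $V=\frac12\operatorname{tr}(AW)$. These do not depend on $L$, and

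$$\Delta=U\cos kL+V\frac{\sin kL}k+O\big(L^{-\infty}e^{L|\operatorname{Im}k|}\big),\qquad a_\infty:=\prod_ja_j=U+\frac{iV}k. \tag{15}$$

The same computation gives $a=a_\infty+O(L^{-\infty})$ for real $k\ge1/L$.

### B.2 Proof of Theorem 3

*Near an edge.* If $V(c)\ne0$, the second term of Eq. (15) dominates both for $0\le k\le1/L$ and for $0\le\kappa\le\kappa_*$, with $\kappa_*$ small and fixed. For the latter range, use $\tanh(\kappa L)/\kappa\ge1/(\kappa+1/L)$. If $V(c)=0$, then $V=O(k^2)$ and $|U(c)|=|a_\infty(c)|\ge1$, so the first term dominates. In either case these ranges contain no level.

*In the rest of the gap.* We have $e^{-\kappa d}E(d)=\Pi+e^{-2\kappa d}(1-\Pi)$ and $\|W_j^R\|\le e^{CR}$. The projector $\Pi$ has rank one. Also $\operatorname{tr}(\Pi W_j^R)\to a_j$, because Jost solutions away from the edges depend continuously on the potential in $L^1$. Therefore

$$2e^{-\kappa L}\Delta\to a_\infty \tag{16}$$

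locally uniformly in a complex neighborhood of the gap. By Hurwitz's theorem there are exactly $M_\infty$ levels here, and they converge to the zeros of $a_\infty$.

*On the branch.* The phase $\delta=-\arg a_\infty$ is analytic in $k$ at $0$, continuous for $k>0$, and has a limit at infinity. It is thus bounded and uniformly continuous. By Lemma 6(i), $kL+\delta$ increases by $\pi+O(L^{-\infty})$ between consecutive levels. Their spacing in $k$ is consequently $(\pi+o(1))/L$, uniformly along the branch. Since $\lambda$ is convex and increasing in $k$,

$$\lambda_{n+(m+1)p}-\lambda_{n+p}\ge(m-o(1))(\lambda_{n+p}-\lambda_n)$$

for all $\lambda_n>c$ and all $p$. No such level passes the upward test.

The last level below $c$ stays at a fixed distance from $c$, while the next $m+1$ levels are within $O(L^{-2})$ of $c$. It passes the test with $p=1$. Together with the mirror statements, this proves the theorem. ∎

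### B.3 Proof of Theorem 4

Here the zeros of $a_\infty=a_0$ are simple. Apply Eq. (16) and Hurwitz's theorem to $\Delta\mp1$. Near each zero there is exactly one periodic and one antiperiodic eigenvalue, and they are exponentially close. These give $M_\infty$ eigenvalues with $S_{\rm deg}=1$. The edge ranges considered above have $|\Delta|>1$ and contribute nothing.

Choose a small fixed $k_*$. For $0<k\le k_*$, Eq. (15) gives

$$|a_0|^{-1}=\frac k{V_+}\big(1+O(k^2)\big),\qquad\delta(k)=\frac\pi2+O(k)\pmod\pi,\qquad\delta'(k)=O(1).$$

The $n$-th level above $c$ is therefore at $k_n=(n\pi/L)(1+O(1/L))$. Its band is the set $|\cos(kL+\delta)|\le|a_0|^{-1}$, up to $O(L^{-\infty})$. Using $d\lambda=k\,dk/\lambda$, the width of this band in $\lambda$ is

$$w_n=\frac{2\pi^2n^2}{cV_+L^3}\Big(1+O\big(k_n^2+1/L\big)\Big).$$

In the variable $\lambda$, the threshold is $2\epsilon=s\pi^2/(2cL^2)$. These bands are separated by at least $(3-o(1))\pi^2/(2cL^2)$, which exceeds $2\epsilon$. By Eq. (2), the periodic end of band $n$ has $S_{\rm deg}=1$ if $w_n<2\epsilon$, and $S_{\rm deg}=0$ otherwise. The inequality forces $n=O(\sqrt L)$, and it is then equivalent to

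$$n<\tfrac12\sqrt{sV_+L}+O(L^{-1/2}).$$

For $k\ge k_*/2$, the function $|a_0|$ is bounded and $\delta$ is uniformly continuous. All bands there are wider than a constant times $1/L$. A whole band lies between any periodic and any antiperiodic eigenvalue, so $S_{\rm deg}=0$ for $k\ge k_*$. Adding the lower branch gives Eq. (8). ∎

## C Examples of borderline states

**Solitons missed by every small threshold.** Take $k_0=0$ and $Q=c-100/L$ on an interval of length $\ell=1/c$, with $Q=c$ elsewhere. Equation (15) holds without an error term for $W=E(-\ell)T$, and $a=U+iV/k$. The Dyson series gives, uniformly on bounded complex sets,

$$U=1+O(L^{-2}),\qquad V=-100/L+O(L^{-2}).$$

Rouché's theorem in the variable $\kappa$ shows that $\kappa U+V$ has one zero near each edge, with $\kappa L\to100$. There is no other zero in the gap, so $M=2$. Proposition 2 gives $B\le8+8/\pi<11$. Since $100>26\pi$, Theorem 1(d) with $m=23$ gives $N_{\rm sol}=2$ for large $L$.

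In the gap, $|\Delta|\le1$ requires $\kappa L\le200$. For $|k|L\le400$ the function $\Delta$ is bounded, so Cauchy's estimate gives $|\partial_\lambda\Delta|\le CL^2$ for $|k|L\le300$. Every periodic eigenvalue in the gap is thus at distance at least $C'/L^2$ from all antiperiodic ones. If $\epsilon L^2\to0$, then $S_{\rm deg}$ vanishes throughout the gap for large $L$.

**A limit for every counting rule.** Divide the ring into two arcs of length $D$, on which $\sqrt g\,\psi$ equals $c$ and $\tilde c$. Choose

$$c(\tilde c-c)D^2=\pi^2/4,$$

with $D$ large enough that $\tilde c<3c$. Then $(\tilde c^2-c^2)D^2<\pi^2$. Write $\tilde k^2=-\tilde\kappa^2=\lambda^2-\tilde c^2$. Either arc may serve as the background.

With background $c$, Eq. (5) gives

$$e^{-ikD}a=\cos\tilde kD+i\,\frac{c\tilde c-\lambda^2}{k\tilde k}\sin\tilde kD.$$

This is positive in the gap, so $M=0$. On the branches its argument is within $\pi/2$ of $-D\operatorname{Re}\tilde k$. Since $0\le|k|-|\operatorname{Re}\tilde k|\le\sqrt{\tilde c^2-c^2}$, it follows that $B<2$.

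With background $\tilde c$, the solitons are the zeros of

$$\cos kD+\frac{c\tilde c-\lambda^2}{\tilde\kappa}\,\frac{\sin kD}k,\qquad|\lambda|<\tilde c.$$

Both terms are positive for $\lambda^2<c\tilde c$ and negative for $\lambda^2>c\tilde c$. So there are exactly two solitons, with $\tilde\kappa D=(\pi/2)\sqrt{\tilde c/c}>\pi/2$.

The ring state is the same in both descriptions. A rule that never overcounts when $B<2$ must return zero for it, and so it misses these two solitons.
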